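\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rmq}{Remark}[section]

\newcommand{\ES}{\mathbb{E}}
\newcommand{\PE}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the regret bounds for\\ Narendra-Shapiro bandit algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gadat, Panloup and Saadane proved that the two-armed over-penalized Narendra-Shapiro
algorithm has a pseudo-regret of order $\sqrt n$, uniformly in the success probabilities.
We derive their theorem from a single Lyapunov inequality, which holds from the first round
and involves only two moments of the increments. The constant is explicit for all values of the
parameters. For their numerical choice, we get $27\sqrt n$ in place of
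$31.1\sqrt{2n}\approx44\sqrt n$.\smallskip

\noindent The same inequality yields a uniform bound of order $\sqrt n$ for any number of arms.
\end{abstract}

\section{Introduction}

The Narendra-Shapiro algorithm (NSa) goes back to \cite{Norman} and \cite{Narendra}. A player
faces several arms with Bernoulli rewards of unknown means. At round $k$, the player draws an arm at
random and, if it wins, moves the sampling distribution toward that arm by a step $\gamma_k$.
This crude rule may settle on a wrong arm \cite{LPT}. Lamberton and Pag\`es \cite{LP} removed
this defect by inflicting a small penalty, of order $\gamma_k\rho_k$, on an arm that loses.
Gadat, Panloup and Saadane \cite{GPS} then introduced the \textit{over-penalized} NSa, in which
a winning arm is penalized too, with probability $1-\sigma$.\smallskip

\textbf{Regret of the algorithm.} Let $p_1\ge\dots\ge p_d$ be the means of the arms and let
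$I_k$ be the arm drawn at round $k$. The \textit{pseudo-regret} after $n$ rounds is
\[
\bar R_n=\sum_{k=1}^n\ES\,[p_1-p_{I_k}].
\]
In the worst case over the means, no policy does better than the order $\sqrt n$ \cite{Auer}.
The main theorem of \cite{GPS} states that the two-armed over-penalized NSa attains this order
whenever $\sigma<1$ and $\gamma_k$, $\rho_k$ are proportional to $k^{-1/2}$.

Its proof, the only one we know of, runs as follows. Let $X_k$ be the weight of the best arm
and let $\pi=p_1-p_2$. After a burn-in period of order $\pi^{-2}$, the expectation of
$(1-X_k)^m/\gamma_k$ is bounded in terms of the same quantity with exponent $m+1$. The
recursion is closed at a large enough exponent by locating the roots of a cubic polynomial that
depends on $k$. The numerical bound requires a finer study of the exponent $3$.\smallskip

\textbf{Objectives.} We replace these steps by a one-step estimate on the function
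\begin{equation}\label{eq:V}
V_k(x)=\frac1{\gamma_k}\log\frac{\pi+\gamma_k}{\pi x+\gamma_k}.
\end{equation}
We show that, on average, $V_k(X_k)$ loses at each round a fixed fraction of the regret of that
round, up to an error $O(\gamma_k)$. Summing over $k$ gives the theorem. There is no burn-in
period, no induction on exponents and no distinction between small and large gaps.

Logarithmic potentials are classical. The logarithm of the weight of the best arm drives the
analysis of EXP3 \cite{Auer} and, through a second-order expansion, that of the linear rules of
Prod type \cite{CMS,ZM}. In \cite{ZM}, a small bias in the update cancels the second-order term.
Shifted logarithms are used in online learning in \cite{BCNS}. The closest arguments we know
concern policy gradient methods. Denisov and Walton \cite{DW} use the inverse of the weight of
the best arm as a Lyapunov function. Lattimore \cite{Lat} expands a shifted logarithm of the
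optimal logit and absorbs the variance into the drift, as we do below, under the assumption that
the step is small compared with the gap. Our contribution is the choice \eqref{eq:V}: shifting
the weight by $\gamma_k/\pi$ makes this absorption valid for every gap and at every round. No
result of these papers, or of \cite{GPS}, is used in the proofs.\smallskip

\textbf{Outline.} Section \ref{sec:def} recalls the algorithms and Section \ref{sec:main} states
the results. Section \ref{sec:proof} proves the two-armed bound, with two elementary inequalities
on the logarithm left to the appendix. Section \ref{sec:multi} treats an arbitrary number of arms.

\section{Definitions of the algorithms}\label{sec:def}

The algorithms below are those of \cite{GPS}. We fix $\sigma\in[0,1]$ and
$(\gamma_1,\rho_1)\in(0,1)^2$, and we set
\[
\gamma_k=\frac{\gamma_1}{\sqrt k},\qquad \rho_k=\frac{\rho_1}{\sqrt k}=r\gamma_k,
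\qquad r=\frac{\rho_1}{\gamma_1}.
\]
At round $k\ge1$, the reward $A_k^j$ of arm $j$ is a Bernoulli variable of mean $p_j$, and $B_k$
is a Bernoulli variable of mean $\sigma$. These variables are independent of each other, of
$I_k$ and of the past. We write $\mathcal F_k$ for the $\sigma$-field generated by the first $k$
rounds. The initial weights are arbitrary.

\subsection{Two-armed NSa}

Arm $1$ is drawn at round $k$ with conditional probability $X_{k-1}$, and
$X_k=X_{k-1}+\gamma_k\xi_k$, where
\begin{equation}\label{eq:two}
\xi_k=\begin{cases}
(1-X_{k-1})A_k^1-\rho_kX_{k-1}(1-A_k^1B_k)&\text{if }I_k=1,\\[2pt]
-X_{k-1}A_k^2+\rho_k(1-X_{k-1})(1-A_k^2B_k)&\text{if }I_k=2.
\end{cases}
\end{equation}
This is the penalized NSa of \cite{LP} if $\sigma=1$, and the over-penalized NSa if $\sigma<1$.
The weight of each arm is multiplied by at least $1-\gamma_k$, so that $X_k$ stays in $[0,1]$.
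With $\pi=p_1-p_2$, we have
\begin{equation}\label{eq:regret}
\bar R_n=\pi\sum_{k=1}^n\ES\,[1-X_{k-1}].
\end{equation}

\subsection{Multi-armed NSa}

With $d\ge2$ arms, $I_k$ is drawn from $(X_{k-1}^1,\dots,X_{k-1}^d)$ and the penalty is shared
equally among the other arms:
\begin{multline}\label{eq:multi}
X_k^j=X_{k-1}^j+\gamma_k\bigl(\one_{I_k=j}-X_{k-1}^j\bigr)A_k^{I_k}\\
-\gamma_k\rho_kX_{k-1}^{I_k}\bigl(1-A_k^{I_k}B_k\bigr)
\Bigl(\one_{I_k=j}-\frac{\one_{I_k\ne j}}{d-1}\Bigr).
\end{multline}
The increments sum to zero and $X_k^j\ge(1-\gamma_k)X_{k-1}^j$, so that the weights remain a
probability vector.

\section{Main Results}\label{sec:main}

All our bounds are expressed through one constant. For $q\in(0,1]$, put
\begin{equation}\label{eq:const}
c=\min\Bigl(\frac12,\,qr\Bigr),\qquad
K=r+\frac{r^2}2+\frac1{\gamma_1^2}\log\frac2{c\gamma_1^2},\qquad
C(q)=\frac{4\gamma_1K}{c}.
\end{equation}

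\subsection{Regret of the two-armed algorithm}

Parts (a) and (b) below contain the main theorem of \cite{GPS} (Theorem 3.2 of the arXiv
version). Part (c) is their result for the penalized NSa (Theorem 3.1).

\begin{theo}\label{theo:two}
Consider the two-armed NSa \eqref{eq:two}, with $(\gamma_1,\rho_1)\in(0,1)^2$ and
$X_0\in[0,1]$. The following bounds hold for every $n\ge1$.\smallskip

\noindent (a) If $\sigma\in[0,1)$, then
\[
\sup_{0\le p_2<p_1\le1}\bar R_n\le C(1-\sigma)\sqrt n.
\]
(b) If $\sigma=0$ and $\gamma_k=2.63\,\rho_k=0.89/\sqrt k$, then
\[
\sup_{0\le p_2<p_1\le1}\bar R_n\le27\sqrt n\le31.1\sqrt{2n}.
\]
(c) If $\sigma=1$ and $\delta\in(0,1)$, then $\bar R_n\le C(\delta)\sqrt n$ as soon as
$p_2\le\min(p_1,1-\delta)$.
\end{theo}

\begin{rmq}
In \cite{GPS}, the sum \eqref{eq:regret} is written with $X_k$ in place of $X_{k-1}$. That sum is
at most $\bar R_{n+1}$, and $n+1\le2n$. Their statements therefore follow under this convention
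as well, with $27\sqrt{2n}$ in (b). Their longer proof also bounds $\ES[1-X_k]$ at each
individual time, whereas ours estimates the sum directly.
\end{rmq}

\subsection{Regret of the multi-armed algorithm}

For $d>2$, the results of \cite{GPS} describe the limiting behavior of the weights. We have not
found a regret bound for this case in the literature.

\begin{theo}\label{theo:multi}
Consider the NSa \eqref{eq:multi} with $\sigma\in[0,1)$. For all $p_1\ge\dots\ge p_d$ in $[0,1]$
and all $n\ge1$,
\[
\bar R_n\le\sqrt n\,\sum_{i=1}^{d-1}C(q_i),\qquad\text{where }
q_i=\frac{(1-\sigma)\,i}{(d-1)(d-i)}.
\]
\end{theo}

\begin{rmq}
For fixed $(\sigma,\gamma_1,\rho_1)$, the constant is $O(d^2\log^2d)$. The bound has the optimal
order in $n$, but it does not reach the minimax order $\sqrt d$ in the number of arms.
\end{rmq}

\section{Proof of the regret bound (Theorem \ref{theo:two})}\label{sec:proof}

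\subsection{Notations}

When a round $k\ge1$ is fixed, we abbreviate
\[
x=X_{k-1},\quad u=1-x,\quad\gamma=\gamma_k,\quad\rho=\rho_k,\quad\xi=\xi_k,\quad
\ES_{k-1}=\ES[\,\cdot\mid\mathcal F_{k-1}].
\]

\subsection{Moments of the increments}

Let $q\in(0,1]$ satisfy $q\le1-\sigma p_2$. By \eqref{eq:two}, as in \cite{GPS},
\[
\ES_{k-1}\xi=\pi xu+\rho\bigl[(1-\sigma p_2)u^2-(1-\sigma p_1)x^2\bigr].
\]
In each line of \eqref{eq:two}, the two terms have opposite signs, so that
$\ES_{k-1}\xi^2\le x(u^2+\rho^2)+u(x^2+\rho^2)$. Hence
\begin{equation}\label{eq:moments}
\ES_{k-1}\xi\ge\pi xu+\rho\,(qu^2-x^2)\qquad\text{and}\qquad
\ES_{k-1}\xi^2\le xu+\rho^2.
\end{equation}
Nothing else about the algorithm will be needed.

\subsection{The Lyapunov inequality}

\begin{proposition}\label{prop:key}
Let $\pi\in[0,1]$ and $q\in(0,1]$. Let $X_k=X_{k-1}+\gamma_k\xi_k$ be any adapted sequence with
values in $[0,1]$ that satisfies \eqref{eq:moments} for every $k\ge1$. Then
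\[
\forall n\ge1,\qquad\pi\sum_{k=1}^n\ES\,[1-X_{k-1}]\le C(q)\sqrt n.
\]
\end{proposition}

\begin{proof}
Set $V_0=0$ and, for $k\ge1$, define $V_k$ on $[0,1]$ by \eqref{eq:V}, that is,
\begin{equation}\label{eq:Vint}
V_k(x)=\int_{\pi x}^{\pi}\frac{ds}{\gamma_ks+\gamma_k^2}\ \ge0.
\end{equation}
Fix $k\ge1$. We go from $V_{k-1}(X_{k-1})$ to $V_k(X_k)$ by changing first the index and then
the position.\smallskip

\noindent\textit{Change of index.} For $k\ge2$, both $\gamma_k$ and $\gamma_k^2$ are at least
$1-1/k$ times their values at $k-1$. Thus \eqref{eq:Vint} gives $(1-1/k)V_k\le V_{k-1}$, which is
also true for $k=1$. Since $1/k=\gamma^2/\gamma_1^2$, we obtain
\begin{equation}\label{eq:time}
V_k(x)-V_{k-1}(x)\le\frac{V_k(x)}k
\le\frac\gamma{\gamma_1^2}\log\Bigl(1+\frac{\pi u}\gamma\Bigr)
\le\frac c2\,\pi u+\frac\gamma{\gamma_1^2}\log\frac2{c\gamma_1^2}.
\end{equation}
The last step is Lemma \ref{lemma:log}$(i)$ with $\varepsilon=c\gamma_1^2/2$.\smallskip

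\noindent\textit{Change of position.} The numbers $y=\pi x+\gamma$ and
$y'=\pi X_k+\gamma=y+\pi\gamma\xi$ are both at least $\gamma$. By Lemma \ref{lemma:log}$(ii)$,
\[
V_k(x)-V_k(X_k)=\frac1\gamma\log\frac{y'}y\ge\frac\pi y\Bigl(\xi-\frac\pi2\,\xi^2\Bigr).
\]
We take conditional expectations and insert \eqref{eq:moments}, noting that
$qu^2-x^2=qu-x(qu+x)\ge qu-x$. This gives
\begin{align}
V_k(x)-\ES_{k-1}V_k(X_k)
&\ge\pi u\,\frac{\pi x/2+qr\gamma}{\pi x+\gamma}-\rho\,\frac{\pi x}y-\frac{\pi^2\rho^2}{2y}
\nonumber\\
&\ge c\,\pi u-\Bigl(r+\frac{r^2}2\Bigr)\gamma,\label{eq:space}
\end{align}
because $c=\min(1/2,qr)$, $\pi x\le y$, $\gamma\le y$ and $\pi\le1$.\smallskip

\noindent\textit{Summation.} Subtracting \eqref{eq:space} from \eqref{eq:time}, we find
\[
\ES_{k-1}V_k(X_k)-V_{k-1}(X_{k-1})\le-\frac c2\,\pi(1-X_{k-1})+K\gamma_k.
\]
Take expectations and sum over $k\le n$. As $V_0=0$ and $V_n\ge0$,
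\[
\frac c2\,\pi\sum_{k=1}^n\ES\,[1-X_{k-1}]\le K\sum_{k=1}^n\gamma_k\le2K\gamma_1\sqrt n.
\qedhere
\]
\end{proof}

\begin{rmq}
The first fraction in \eqref{eq:space} explains the shift $\gamma/\pi$. This shift is large
enough for the variance to consume only half of the reward drift $\pi xu$. It is also small
enough for the penalty $q\rho$ to take over where that drift vanishes, near $x=0$.
\end{rmq}

\subsection{Explicit bound}

\begin{proof}[Proof of Theorem \ref{theo:two}]
By \eqref{eq:regret}, \eqref{eq:moments} and Proposition \ref{prop:key}, we have
$\bar R_n\le C(q)\sqrt n$ whenever $0<q\le1-\sigma p_2$. The choice $q=1-\sigma$ proves (a), and
the choice $q=\delta$ proves (c).

In (b), we have $q=1$, $\gamma_1=0.89$ and $c=r=1/2.63$. Then $r+r^2/2<0.46$ and
$2/(c\gamma_1^2)<6.65<e^{1.9}$, so that $K<0.46+1.9/0.89^2<2.86$. Therefore
\[
C(1)<4\times0.89\times2.63\times2.86<27.\qedhere
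\]
\end{proof}

\section{Proof of the multi-armed bound (Theorem \ref{theo:multi})}\label{sec:multi}

For $1\le i<d$, let $\pi_i=p_i-p_{i+1}$ and let $S_k^i=X_k^1+\dots+X_k^i$ be the total weight of
the $i$ best arms. Since $p_1-p_j=\sum_{i<j}\pi_i$,
\[
\bar R_n=\sum_{i=1}^{d-1}\pi_i\sum_{k=1}^n\ES\,[1-S_{k-1}^i].
\]
By Proposition \ref{prop:key}, it suffices to check that each sequence $(S_k^i)_{k\ge0}$
satisfies \eqref{eq:moments} with the parameters $\pi_i$ and $q_i\in(0,1]$.

Fix $i$ and $k$, and write $w_j=X_{k-1}^j$, $x=S_{k-1}^i$ and $u=1-x$. Summing \eqref{eq:multi}
over the first $i$ arms gives $S_k^i=x+\gamma\xi$, where
\[
\xi=\begin{cases}
uA_k^j-\rho\,\dfrac{d-i}{d-1}\,w_j(1-A_k^jB_k)&\text{if }I_k=j\le i,\\[8pt]
-xA_k^j+\rho\,\dfrac i{d-1}\,w_j(1-A_k^jB_k)&\text{if }I_k=j>i.
\end{cases}
\]
Both fractions lie in $[0,1]$ and the two terms of each line have opposite signs. Hence
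$\ES_{k-1}\xi^2\le x(u^2+\rho^2)+u(x^2+\rho^2)=xu+\rho^2$. Moreover, $p_j\ge p_i$ for $j\le i$ and
$p_j\le p_{i+1}$ for $j>i$, so that
\[
\ES_{k-1}\xi\ge\pi_ixu-\rho\sum_{j\le i}w_j^2+\rho\,\frac{(1-\sigma)\,i}{d-1}\sum_{j>i}w_j^2
\ge\pi_ixu+\rho\,(q_iu^2-x^2).
\]
Here we used $\sum_{j\le i}w_j^2\le x^2$ and the Cauchy-Schwarz inequality
$\sum_{j>i}w_j^2\ge u^2/(d-i)$. This is \eqref{eq:moments}.\hfill$\square$

\appendix
\section{Two inequalities on the logarithm}

\begin{lemma}\label{lemma:log}
$(i)$ If $z\ge0$ and $\varepsilon\in(0,1]$, then $\log(1+z)\le\varepsilon z+\log(1/\varepsilon)$.

\noindent$(ii)$ If $y,y'\ge\gamma>0$, then $y\log(y'/y)\ge(y'-y)-(y'-y)^2/(2\gamma)$.
\end{lemma}

\begin{proof}
$(i)$ We have $\log(\varepsilon+\varepsilon z)\le\log(1+\varepsilon z)\le\varepsilon z$.

\noindent$(ii)$ Every $s$ between $y$ and $y'$ is at least $\gamma$. Whatever the order of $y$
and $y'$, it follows that
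\[
(y'-y)-y\log\frac{y'}y=\int_y^{y'}\frac{s-y}s\,ds\le\frac{(y'-y)^2}{2\gamma}.\qedhere
\]
\end{proof}

\end{document}
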